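# Stable mending of the broken PT-regime for all sectorial Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a time-dependent Dyson map mends the spontaneously broken PT-regime of every sectorial Hamiltonian, and of every accretive Hamiltonian with trace class resolvent. The map is bounded and positive, and the Hermitian counterpart is essentially self-adjoint and generates a unitary evolution. The mended system is stable: at all times the sum of its lowest $k$ energies is at least the corresponding sum for the Hermitian part of the original Hamiltonian, however strong the gain and loss. For complex symmetric Hamiltonians we obtain the unbroken antilinear symmetry of the energy operator in closed form. The results cover the whole broken range $1<N<2$ of $p^2-(ix)^N$, where they yield a real, discrete energy spectrum with a time-independent lower bound. An example shows that accretivity alone does not suffice.

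## 1. Introduction

A non-Hermitian Hamiltonian with an unbroken antilinear symmetry has real eigenvalues [1], and it may define a quantum theory once the inner product is modified [2]. When the symmetry is spontaneously broken, complex eigenvalues rule out any time-independent positive metric. Fring and Frith [3] observed that a time-dependent metric can remove this obstruction. For a two-level Hamiltonian of the form

$$H(t)=\omega\,\mathbb I+\kappa(t)H \tag{1.1}$$

they found a Hermitian solution $\eta(t)$ of the time-dependent Dyson relation [4]

$$h(t)\eta(t)=\eta(t)H(t)+i\dot\eta(t),\qquad h(t)=h(t)^\dagger . \tag{1.2}$$

They showed that the energy operator

$$\tilde H(t)=\eta^{-1}h\,\eta=H(t)+i\eta^{-1}\dot\eta \tag{1.3}$$

has real eigenvalues and an antilinear symmetry $\widetilde{\mathcal{PT}}$ of its own. They asked for an extension to infinite dimensional Hilbert spaces.

Later work has taken two directions. Exact Dyson maps have been found for particular models, such as coupled oscillators [5, 6], the unstable quartic oscillator [7] and a spin-boson system [8]. Each rests on an Ansatz with finitely many generators. General treatments [9–12] instead transport an initial metric $\rho=\eta^\dagger\eta$ with the non-unitary time evolution. This is rigorous when the evolution is bounded and boundedly invertible, as in the finite dimensional existence theorem of [12]. A criterion for real energies in all PT-regimes, once the metric is available, was given in [13].

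These methods do not reach the original example of a broken regime, the Bender–Boettcher Hamiltonians $p^2-(ix)^N$ with $1<N<2$ [1]. There the evolution is unbounded and, as we shall see, no metric has a bounded inverse. The existence of a differentiable Dyson map then needs proof, and so does the self-adjointness of $h(t)$, since a merely symmetric operator need not have real spectrum. One also has to exclude energies that run off to $-\infty$.

Here we settle these three questions for (1.1) with an arbitrary sectorial $H$. As in [3] we take $\eta$ Hermitian, and in fact positive. Some such condition is needed for statements about energies to have content, because a time-dependent unitary factor in $\eta$ changes $h(t)$ at will [11].

Several of our tools are borrowed. Regularised propagators go back to deLaubenfels [14], and weighted sums over eigenvectors were used for a static metric by Siegl and Krejčiřík [15]. We also use Fourier kernels as in the theory of operator means [16], a cut-off argument of Wienholtz type [17], and the polar decomposition of complex symmetric operators [18]. The estimate (2.7) and the representation (2.12) below make these tools applicable to the Dyson relation.

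## 2. Unbounded Hamiltonians with spontaneously broken PT-symmetry

It suffices to treat $\omega=0$, $\kappa=1$. If $\eta(t),h(t)$ solve that case, then for real continuous $\omega,\kappa$ the operators

$$\eta(\mu(t)),\qquad \omega+\kappa(t)h(\mu(t)),\qquad \mu(t)=\int_0^t\kappa(s)\,ds,$$

solve (1.2) for (1.1). All energies are simply shifted by $\omega$ and rescaled by $\kappa(t)$.

Let $\mathcal H$ be a separable Hilbert space, with inner product antilinear in the first entry. We assume that, after adding a real constant, $H$ is *m-accretive*. This means that $H$ is closed and densely defined, and that $\operatorname{Re}\langle f,Hf\rangle\ge0$ and $\operatorname{Re}\langle f,H^\dagger f\rangle\ge0$ on the respective domains. We further assume one of two conditions:

- **(S)** $H$ is *sectorial*: its numerical range lies in a sector $|\arg(\zeta-\zeta_0)|\le\theta$ with $\zeta_0\in\mathbb R$ and $\theta<\pi/2$.
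- **(T)** $(H+1)^{-1}$ is of trace class.

Condition (S) holds for every bounded $H$. It also holds for every form sum $p^2+V+iW$ on $\mathbb R^d$ with $0\le V\in L^1_{\rm loc}$ and real $W$ satisfying $|W|\le C(1+V)$, where $C$ is arbitrary. It allows exceptional points, continuous spectrum and incomplete eigenvectors.

Let $A\ge0$ be any self-adjoint operator whose form $a$ is defined on $D(H)$ and $D(H^\dagger)$ and satisfies there

$$\operatorname{Re}\langle f,Hf\rangle\ge a[f],\qquad \operatorname{Re}\langle f,H^\dagger f\rangle\ge a[f]. \tag{2.1}$$

In case (S) the Hermitian part $A=\operatorname{Re}H$ gives equality [19, Ch. VI]. We write $a_1\le a_2\le\dots$ for the min-max values of $A$, which are its eigenvalues when the spectrum is discrete. A solution of a Schrödinger equation means a differentiable curve that lies in the domain of the Hamiltonian and satisfies the equation.

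**Theorem.** *Under (S) or (T) there are bounded, positive, injective operators $\eta(t)$, $t\in\mathbb R$, continuously differentiable in norm, with the following properties.*

*(i) The operator defined on $\eta(t)D(H)$ by the Dyson relation is essentially self-adjoint. Let $h(t)$ be its closure.*

*(ii) The min-max values $\tilde E_1(t)\le\tilde E_2(t)\le\dots$ of $h(t)$ satisfy*

$$\sum_{j=1}^k\tilde E_j(t)\ \ge\ \sum_{j=1}^k a_j\qquad\text{for all }k\text{ and all }t. \tag{2.2}$$

*In particular $h(t)\ge a_1$. If $A$ has compact resolvent, so has $h(t)$, and $\operatorname{tr}e^{-rh(t)}\le\operatorname{tr}e^{-rA}$ for all $r>0$.*

*(iii) There is a strongly continuous unitary family $u(t)$ such that every solution of $i\dot\phi=h(t)\phi$ equals $u(t)\phi(0)$. Every solution of $i\dot\Psi=H\Psi$ gives such a solution $\phi=\eta\Psi$, and the resulting initial values $\phi(0)$ are dense.*

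*(iv) For a dense set of initial states $\Psi(0)$, including all eigenvectors of $H$, the solution exists for all times and its energy $\langle\phi,h\phi\rangle$ is bounded by a polynomial in $|t|$.*

*(v) Suppose $\tau H\tau=H^\dagger$ for an antiunitary involution $\tau$. Then the antiunitary involution $\widetilde{\mathcal{PT}}$ given in (2.15) commutes with $\eta(t)$ and $h(t)$. It is an unbroken symmetry of $\tilde H(t)$.*

The physical Hilbert space $\mathcal H_t$ is the completion of $\mathcal H$ in the norm $\|\eta(t)\,\cdot\,\|$. The Dyson map extends to a unitary operator from $\mathcal H_t$ onto $\mathcal H$. By (i), the energy operator (1.3) is therefore self-adjoint on $\mathcal H_t$ and has the spectrum of $h(t)$.

The rest of this section contains the proof.

### 2.1 A regularised propagator

We first replace $e^{itH}$, which is in general unbounded, by a bounded family.

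**Lemma 1.** *There is an entire function $G(z)$, with values in the bounded operators, such that:*

*(a) $\operatorname{ran}G(z)\subset D(H)$, $\;G(z)H\subset HG(z)$ and $G'(z)=iHG(z)$;*

*(b) $G(z)G(-z)=G(0)^2$, and each $G(z)$ is injective with dense range;*

*(c) $\|G(z)\|\le Ce^{C|z|^q}$ for some $C$ and $q\ge1$;*

*(d) $\tau G(z)\tau=G(z)^\dagger$ whenever $\tau H\tau=H^\dagger$.*

*Proof.* In case (S) we may take $\zeta_0=1$, since a real shift of $H$ is compensated by a factor $e^{icz}$. Choose $\theta<\theta'<\pi/2$ and $1<\beta<\pi/(2\theta')$. Let $\Gamma$ be the positively oriented boundary of the sector $|\arg\zeta|\le\theta'$, and put

$$G(z)=e^{-H^\beta+izH}:=\frac1{2\pi i}\int_\Gamma e^{-\zeta^\beta+iz\zeta}(\zeta-H)^{-1}d\zeta . \tag{2.3}$$

On $\Gamma$ the resolvent is $O((1+|\zeta|)^{-1})$, and the scalar factor is at most $\exp(-|\zeta|^\beta\cos\beta\theta'+|z||\zeta|)$. Hence $G$ is entire and (c) holds with $q=\beta/(\beta-1)$. The product rule of the holomorphic functional calculus gives (a) and the identity in (b) [20, Ch. 2].

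The operator $H^\beta$ is sectorial of angle at most $\beta\theta<\pi/2$ in the sense of [20]. So $e^{-rH^\beta}$ is a strongly continuous holomorphic semigroup, equal to $G(0)$ at $r=1$ [20, Ch. 3]. If $G(0)f=0$, then $e^{-rH^\beta}f$ vanishes for $r\ge1$, hence for all $r>0$ by analyticity, and so $f=0$. The same argument applies to the adjoint. Thus $G(0)$ is injective with dense range. The identity in (b), used at $z$ and $-z$, transfers both properties to $G(z)$.

In case (T) we use Lidskii's theorem: the root vectors of a dissipative trace class operator are complete [21, Ch. V, §2]. It applies to $i(H+1)^{-1}$ and to $i(H^\dagger+1)^{-1}$. Let $\Pi_n$ be the Riesz projections of $H$, let $H_n=H\Pi_n$, and put

$$G(z)=\sum_n\frac{e^{-\|H_n\|^2}}{2^n\|\Pi_n\|}\,e^{izH_n}\Pi_n . \tag{2.4}$$

The $n$-th term has norm at most $2^{-n}e^{|z|^2/4}$, so $G$ is entire and (c) holds with $q=2$. Property (a) follows termwise because $H$ is closed, and the identity in (b) follows from $\Pi_n\Pi_m=\delta_{nm}\Pi_n$. The range of $G(z)$ contains all root vectors of $H$. If $G(z)f=0$, then $\Pi_nf=0$ for all $n$. Hence $f$ is orthogonal to all root vectors of $H^\dagger$ and vanishes.

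For (d), the linear map $X\mapsto\tau X^\dagger\tau$ fixes every resolvent of $H$. It therefore fixes (2.3) and each term of (2.4). ∎

From now on $G$ may be any family with these properties. For real $t$ we define the Dyson map by the polar decomposition

$$G(t)=v(t)\eta(t),\qquad \eta=\rho^{1/2},\qquad \rho=G^\dagger G . \tag{2.5}$$

By (b), $v$ is unitary and $\eta$ is injective with dense range $\mathcal D=\operatorname{ran}\eta$. Taking adjoints in (a) shows that $H^\dagger G^\dagger=(HG)^\dagger$ is everywhere defined. Since $\eta=G^\dagger v$, we have $\mathcal D\subset D(H^\dagger)$ and $v\mathcal D\subset D(H)$. Moreover $\eta H$ has the bounded extension

$$Y:=v^\dagger Hv\,\eta,\qquad\text{with}\qquad Y^\dagger=H^\dagger\eta . \tag{2.6}$$

The next lemma shows that $Y$ and $Y^\dagger$ are almost as small as $\eta$, the loss being the square of a logarithm.

**Lemma 2.** *Let $M_R=\max_{|z-t|=R}\|G(z)\|$. For all $R>0$, integers $n\ge1$ and $g\in\mathcal H$,*

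$$\max\big(\|Yg\|,\|Y^\dagger g\|\big)\le\frac{2en^2}{R}\Big(\|\eta g\|+e^{-n}M_R\|g\|\Big). \tag{2.7}$$

*Proof.* The entire function $y(z)=G(t+iz)g$ satisfies $y'=-Hy$. Accretivity gives $\|y(x)\|\le\|y(0)\|=\|\eta g\|$ for $x\ge0$. By Cauchy's estimates, its Taylor polynomial $y_n$ of degree $n$ satisfies

$$\|y(x)-y_n(x)\|\le M_R\|g\|\sum_{k>n}e^{-k}\le e^{-n}M_R\|g\|,\qquad 0\le x\le R/e .$$

Markov's inequality states that a real polynomial $P$ of degree at most $n$ obeys $|P'(0)|\le(2n^2/\ell)\max_{[0,\ell]}|P|$. Apply it with $\ell=R/e$ to $\operatorname{Re}\langle f,y_n(x)\rangle$ for unit vectors $f$. Since $\|y_n'(0)\|=\|Yg\|$, this proves the bound for $Y$.

For $Y^\dagger$ use the entire function $y(z)=G(t+i\bar z)^\dagger v(t)g$. It satisfies $y'=-H^\dagger y$ and $y(0)=\eta g$. ∎

### 2.2 The solution of the Dyson relation

As $0$ may lie in the spectrum of $\rho$, the differentiability of $\eta$ is not automatic. We have $\dot\rho=i(\eta Y-Y^\dagger\eta)$ and

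$$\eta=\frac2\pi\int_0^\infty(1-r^2Q_r)\,dr,\qquad Q_r=(\rho+r^2)^{-1}.$$

The time derivative of the integrand is $r^2Q_r\dot\rho\,Q_r$. For $r\ge1$ its norm is at most $\|\dot\rho\|/r^2$. For $r<1$ we use $\|\eta Q_r\|\le1/(2r)$, $\|Q_r\|\le r^{-2}$, and (2.7) with $R=1$ and $n=\lceil1+|\log r|\rceil$. This gives

$$\|r^2Q_r\dot\rho\,Q_r\|\le r\|YQ_r\|\le e\,(2+|\log r|)^2(1+2M_1).$$

Both bounds are integrable and locally uniform in $t$. By dominated convergence $\eta$ is continuously differentiable in norm, and $\eta\dot\eta+\dot\eta\eta=\dot\rho$.

Now fix $t$ and define $h_0$ on $\mathcal D$ by

$$h_0\,\eta g=(Y+i\dot\eta)g,\qquad g\in\mathcal H . \tag{2.8}$$

For $g\in D(H)$ this is the Dyson relation. Since $h_0\eta$ is bounded and $D(H)$ is dense, $\eta D(H)$ is dense in $\mathcal D$ in the graph norm. It therefore suffices to study $h_0$.

The bounded operator $Z=\eta h_0\eta=\eta(Y+i\dot\eta)$ satisfies

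$$Z-Z^\dagger=\eta Y-Y^\dagger\eta+i\dot\rho=0,$$

so $h_0$ is symmetric. Write $L(X)=\eta X+X\eta$. Adding $\eta Z=\eta(Y^\dagger-i\dot\eta)\eta$ and $Z\eta=\eta(Y+i\dot\eta)\eta$ eliminates $\dot\eta$:

$$L(Z)=\eta\,(Y+Y^\dagger)\,\eta . \tag{2.9}$$

A second application of $L$ eliminates the anti-Hermitian part of $H$. To see this, define for $f\in\mathcal D$

$$b[f]=\tfrac12\operatorname{Re}\langle f,H^\dagger f\rangle+\tfrac12\operatorname{Re}\langle vf,Hvf\rangle\ \ge\ \tfrac12a[f]+\tfrac12a[vf]. \tag{2.10}$$

By (2.6), the operator $B=\frac14L(Y+Y^\dagger)$ satisfies $\langle g,Bg\rangle=b[\eta g]$. Equation (2.9) gives

$$L^2(Z)=4\eta B\eta . \tag{2.11}$$

**Lemma 3.** *With the probability density $w(s)=2s/\sinh\pi s$,*

$$\langle f,h_0f\rangle=\int_{-\infty}^{\infty}b[\eta^{is}f]\,w(s)\,ds,\qquad f\in\mathcal D . \tag{2.12}$$

*Proof.* Let $\Phi=\int\eta^{-is}B\eta^{is}w(s)\,ds$. We must show $Z=\Phi$. The spectral projections of $\eta$ for $[\delta,\infty)$ commute with $\eta$ and tend strongly to $\mathbb I$ as $\delta\to0$. Compressing (2.11) with them, we may assume $\eta\ge\delta>0$. Then $L$ has the inverse

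$$L^{-1}(X)=\int_0^\infty e^{-r\eta}Xe^{-r\eta}\,dr,$$

so it is enough to verify $L^2(\Phi)=4\eta B\eta$ for an arbitrary bounded $B$.

We use $\int e^{isx}w(s)\,ds=\operatorname{sech}^2(x/2)$. If $\eta$ has finite spectrum, the claim for the block between eigenvalues $x$ and $y$ is the identity

$$(x+y)^2\operatorname{sech}^2\!\big(\tfrac12\log(x/y)\big)=4xy .$$

The general case follows by approximating $\eta$ in norm by step functions of $\eta$ and using dominated convergence. ∎

Thus $h_0$ is an average of unitary transforms of the Hermitian part of $H$. In particular $h_0\ge0$.

### 2.3 Self-adjointness

For $j\ge0$ let $P_j$ be the spectral projection of $\eta$ for $(e^{-j-1}\|\eta\|,\,e^{-j}\|\eta\|]$. These projections sum to $\mathbb I$ and their ranges lie in $\mathcal D$. The blocks $h_{jk}=P_jh_0P_k$ are bounded, with $h_{jk}^\dagger=h_{kj}$. By (2.9),

$$\eta h_{jk}+h_{jk}\eta=P_j(Y+Y^\dagger)P_k .$$

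The formula for $L^{-1}$ then gives $\|h_{jk}\|\le e^{k+1}\|(Y+Y^\dagger)P_j\|/\|\eta\|$. For $j\ge k$ we insert (2.7) with $n=2(j+1)$ and obtain

$$\|h_{jk}\|\le\frac{16e^2(j+1)^2}{R}\Big(1+e^{-j-2}\frac{M_R}{\|\eta\|}\Big)e^{-(j-k)} .$$

Since $R$ is arbitrary, for every $\delta>0$ there is $C_\delta$ such that

$$\|h_{jk}\|\le\big[\delta\,(1+\max(j,k))^2+C_\delta\big]\,e^{-|j-k|}\qquad\text{for all }j,k. \tag{2.13}$$

A non-negative symmetric operator $h_0$ is essentially self-adjoint if $h_0+1$ has dense range [22, Thm. X.26]. Suppose $f$ is orthogonal to this range, and write $f_j=P_jf$. For an integer $\ell\ge1$ put $\lambda_j=\max(0,1-j/\ell)$ and $\Lambda=\sum_j\lambda_jP_j$. Then $\Lambda f$ and $\Lambda^2f$ belong to $\mathcal D$, and

$$0=\operatorname{Re}\langle f,(h_0+1)\Lambda^2f\rangle=\|\Lambda f\|^2+\sum_{j,k}\frac{\lambda_j^2+\lambda_k^2}{2}\langle f_j,h_{jk}f_k\rangle .$$

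The sum converges absolutely by (2.13). Rearranging it gives

$$\|\Lambda f\|^2+\langle\Lambda f,h_0\Lambda f\rangle=-\frac12\sum_{j,k}(\lambda_j-\lambda_k)^2\langle f_j,h_{jk}f_k\rangle . \tag{2.14}$$

Put $d=|j-k|$, so that $|\lambda_j-\lambda_k|\le d/\ell$. A term on the right vanishes unless $\min(j,k)<\ell$, and in that case $1+\max(j,k)\le\ell(1+d)$. Using $h_0\ge0$, (2.13) and the Cauchy–Schwarz inequality, we find

$$\|\Lambda f\|^2\le K\big(\delta+C_\delta\ell^{-2}\big)\|f\|^2,\qquad K=\sum_{d\ge1}d^2(1+d)^2e^{-d}.$$

Letting $\ell\to\infty$ with $\delta<1/K$ gives $f=0$. This proves (i).

### 2.4 The energies and the time evolution

Ky Fan's principle states that the sum of the first $k$ min-max values of a semibounded self-adjoint operator is the infimum of its summed expectation values over orthonormal $k$-tuples in a form core. By (i), $\mathcal D$ is such a core for $h$.

If $f_1,\dots,f_k\in\mathcal D$ are orthonormal, then so are the vectors $\eta^{is}f_j$, and so are the vectors $v\eta^{is}f_j$. Hence (2.10) and (2.12) give

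$$\sum_{j=1}^k\langle f_j,hf_j\rangle\ge\frac12\int\sum_{j=1}^k\Big(a[\eta^{is}f_j]+a[v\eta^{is}f_j]\Big)w(s)\,ds\ge\sum_{j=1}^ka_j .$$

This proves (2.2). If $a_k\to\infty$, then $\tilde E_k\ge k^{-1}\sum_{j\le k}a_j\to\infty$, so $h$ has compact resolvent. The trace inequality follows from the weak majorisation (2.2), because $e^{-rx}$ is convex and decreasing. This proves (ii).

If $i\dot\Psi=H\Psi$, then $\phi=\eta\Psi$ lies in $\mathcal D$ and satisfies $i\dot\phi=(Y+i\dot\eta)\Psi=h\phi$. Lemma 1 supplies, for every $g\in\mathcal H$, the global solutions

$$\Psi_g(t)=G(-t)g,\qquad \phi_g(t)=v(t)^\dagger G(0)^2g .$$

Since $G(0)^2$ has dense range, the values $\phi_g(0)$ are dense and $u(t)=v(t)^\dagger v(0)$ is strongly continuous. For any solution $\phi$, the symmetry of $h(t)$ makes $\langle\phi_g,\phi\rangle$ constant for every $g$. Thus $v(t)\phi(t)$ is constant, which proves (iii).

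The initial states $\Psi_g(0)$ fill the dense set $\operatorname{ran}G(0)$. This set contains every eigenvector of $H$, because (2.3) and (2.4) multiply such a vector by a nonzero number.

Normalise $\|\phi_g\|=1$. By (2.6) and (2.10) we have $b[\eta g']\le\|\eta g'\|\max(\|Yg'\|,\|Y^\dagger g'\|)$. Applying (2.7) to $g'=\eta^{is}\Psi_g(t)$ inside (2.12) gives

$$0\le\langle\phi_g,h\phi_g\rangle\le\frac{2en^2}{R}\big(1+e^{-n}M_R\|\Psi_g(t)\|\big).$$

Take $R=1+|t|$. By Lemma 1(c), $M_R\|\Psi_g(t)\|\le e^n$ for some $n=O((1+|t|)^q)$. The energy is therefore $O((1+|t|)^{2q-1})$, even when $\|\Psi_g(t)\|$ grows exponentially. This proves (iv).

### 2.5 The $\widetilde{\mathcal{PT}}$-symmetry of $\tilde H$

Suppose $\tau H\tau=H^\dagger$. For $p^2+V+iW$ this holds with $\tau$ the complex conjugation. Lemma 1(d) gives

$$(\tau v\tau)(\tau\eta\tau)=G^\dagger=v^\dagger(v\eta v^\dagger).$$

Both sides are polar decompositions, so $\tau v\tau=v^\dagger$ and $\tau\eta\tau=v\eta v^\dagger$. As in [18], it follows that

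$$\widetilde{\mathcal{PT}}=J:=\tau v(t)=v(t)^\dagger\tau \tag{2.15}$$

is an antiunitary involution commuting with $\eta$. In particular $J\mathcal D=\mathcal D$ and $\eta^{is}J=J\eta^{-is}$.

Since $Jf=\tau vf$ and $vJf=\tau f$, the substitution $f\to Jf$ exchanges the two terms in the definition of $b$. Hence $b[Jf]=b[f]$. As $w$ is even, (2.12) yields $\langle Jf,h_0Jf\rangle=\langle f,h_0f\rangle$. Polarisation and closure give $JhJ=h$.

Thus $J$ is also antiunitary on $\mathcal H_t$ and commutes with $\tilde H(t)$. It restricts to an antiunitary involution on each eigenspace, so each eigenspace has an orthonormal basis of $J$-invariant vectors. The symmetry is therefore unbroken. This proves (v) and completes the proof of the theorem. ∎

## 3. Models and limits of the construction

### 3.1 The Bender–Boettcher Hamiltonians, $1<N<3$

On the real line,

$$H=p^2+V_N,\qquad V_N(x)=-(ix)^N=|x|^Ne^{i\operatorname{sgn}(x)\pi(N-2)/2}.$$

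For $1<N<3$ this form sum satisfies (S), with $\operatorname{Re}H=p^2+|\cos(\pi N/2)|\,|x|^N$. Let $e_j(N)$ be the eigenvalues of $p^2+|x|^N$. Rescaling $x$ in the theorem gives the following result.

**Corollary.** *For $1<N<3$, and so throughout the broken range $1<N<2$, the Hamiltonian $p^2-(ix)^N$ has a bounded positive Dyson map for all times. Its energy operator is self-adjoint, has an orthonormal basis of $\widetilde{\mathcal{PT}}$-invariant eigenvectors, and satisfies*

$$\sum_{j=1}^k\tilde E_j(t)\ \ge\ \Big|\cos\frac{\pi N}{2}\Big|^{2/(N+2)}\sum_{j=1}^ke_j(N). \tag{3.1}$$

For $N\ne2$ no choice of metric avoids an unbounded inverse. Let $\rho(t)\ge0$ be bounded, with bounded derivative, and let it satisfy the quasi-Hermiticity relation $i\dot\rho=H^\dagger\rho-\rho H$ as a form on $D(H)$. Then

$$\frac{d}{dt}\langle f,\rho f\rangle=-2\operatorname{Im}\langle f,\rho Hf\rangle,\qquad f\in D(H). \tag{3.2}$$

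Take $f_y(x)=f(x-y)$ with a normalised $f\in C_c^\infty(-1,1)$. As $y\to\infty$ we have $\|(H-V_N(y))f_y\|=O(y^{N-1})$, whereas $|\operatorname{Im}V_N(y)|=|\sin(\pi N/2)|\,y^N$. Equation (3.2) forces $\langle f_y,\rho(t)f_y\rangle=O(1/y)$, so $\rho(t)^{-1}$ is unbounded at every instant. The corresponding static obstruction for $p^2+ix^3$ was found in [15].

### 3.2 Imaginary cubic potentials

The Hamiltonians

$$H=p^2+x^2+i(x^3+\alpha x),\qquad\alpha\in\mathbb R,$$

are not sectorial, but they satisfy (T). For $\alpha=0$ the operator is m-accretive on $D(p^2)\cap D(x^3)$ [23]. The term $i\alpha x$ is accretive with relative bound zero, so the same holds for all $\alpha$. This domain is contained in that of $p^2+|x|^3$, whose eigenvalues grow like $j^{6/5}$. Hence $(H+1)^{-1}$ is of trace class.

Taking $A=p^2+x^2$, we obtain a real discrete spectrum with

$$\tilde E_1(t)+\dots+\tilde E_k(t)\ge k^2$$

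for every $\alpha$ and $t$, whether or not the eigenvalues of $H$ are real.

### 3.3 The two-level system

For bounded $H$ we may take $G(z)=e^{izH}$, so that $\eta(0)=\mathbb I$. Then (2.12) gives $h(0)=\operatorname{Re}H$, and (2.2) is an equality at $t=0$ for every $k$.

Consider the model $H=-\frac12(\alpha\sigma_z+i\sigma_x)$ of [3] in its broken regime $0<\alpha<1$. With $\gamma=\sqrt{1-\alpha^2}$,

$$G(t)=\cosh\frac{\gamma t}{2}+\frac1\gamma\sinh\frac{\gamma t}{2}\,(\sigma_x-i\alpha\sigma_z).$$

Its unitary factor is $v=e^{-i\vartheta\sigma_z}$, where $\tan\vartheta=(\alpha/\gamma)\tanh(\gamma t/2)$. Therefore

$$h(t)=-\tfrac12\chi(t)\sigma_z,\qquad\chi(t)=2\dot\vartheta=\frac{\alpha}{1+\gamma^{-2}\sinh^2(\gamma t/2)} .$$

This is the Ermakov–Pinney solution of [3] with $c_1=1/(2\alpha\gamma^2)$ and $c_2=0$. Here (2.2) reduces to $\chi(t)\le\alpha$.

### 3.4 Two obstructions

*The sector in (S) cannot be widened to a half-plane.* The operator $H=-d/dx$ on $L^2(0,\infty)$, with domain $H^1(0,\infty)$, is m-accretive and commutes with complex conjugation. This symmetry is broken, since $f_E=e^{-Ex}$ is an eigenvector for every $E$ with $\operatorname{Re}E>0$.

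Suppose bounded operators $\rho(t)\ge0$ satisfy (3.2) on some interval $[0,T]$. Then $\langle f_E,\rho(T)f_E\rangle=e^{-2T\operatorname{Im}E}\langle f_E,\rho(0)f_E\rangle$, and hence

$$\|\rho(0)^{1/2}f_E\|\le\|\rho(T)\|^{1/2}e^{T\operatorname{Im}E},\qquad\operatorname{Re}E\ge1 .$$

For any $g$, the function $F(E)=\langle g,\rho(0)^{1/2}f_E\rangle$ is bounded and holomorphic on $\operatorname{Re}E\ge1$. The estimate gives $\int\log|F(1+iy)|\,(1+y^2)^{-1}dy=-\infty$. This integral is finite for every nonzero bounded holomorphic function on a half-plane, so $F=0$. As the $f_E$ span a dense subspace, $\rho(0)=0$. This Hamiltonian cannot be mended by any bounded metric on any time interval.

*The bound (2.2) does not extend to arbitrary time-dependence.* Let $H(t)=i\Sigma(t)$ with $\Sigma=\sigma_z\cos t+\sigma_x\sin t$, so that the Hermitian part vanishes. For any positive Dyson map, (1.2) gives $\eta h+h\eta=i[\eta,\Sigma]$, and therefore $\operatorname{tr}h=0$.

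If $h\ge0$ on an interval, then $h=0$ there. Hence $\eta$ commutes with $\Sigma$, so $\eta=x\mathbb I+y\Sigma$ with scalar functions $x,y$, and $\dot\eta=-\eta\Sigma$. Since $\mathbb I,\Sigma,\dot\Sigma$ are linearly independent, this forces $y=0$ and then $x=0$, a contradiction.

## 4. Conclusions

We have extended the mending of the broken PT-regime from the two-level model of [3] to every Hamiltonian (1.1) with $H$ sectorial, or accretive with trace class resolvent. The Hermitian Dyson map and the real energies persist in this generality, and the new antilinear symmetry persists whenever $H$ is complex symmetric. In addition, the energy operator is self-adjoint, its levels obey the time-independent bounds (2.2), and energies grow at most polynomially for a dense set of states.

The individual energies depend on the choice of $G$, just as they depend on the integration constants in [3], while the bounds (2.2) hold for every choice. Our construction determines $h(t)$ exactly, but does not present it as a differential operator. It remains open which unbounded Hamiltonians with several independently varying, non-commuting terms can be mended.

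## References

[1] C. M. Bender and S. Boettcher, Real spectra in non-Hermitian Hamiltonians having PT symmetry, Phys. Rev. Lett. **80**, 5243 (1998).

[2] F. G. Scholtz, H. B. Geyer and F. Hahne, Quasi-Hermitian operators in quantum mechanics and the variational principle, Ann. Phys. **213**, 74 (1992).

[3] A. Fring and T. Frith, Mending the broken PT-regime via an explicit time-dependent Dyson map, arXiv:1704.07267.

[4] A. Fring and M. H. Y. Moussa, Unitary quantum evolution for time-dependent quasi-Hermitian systems with nonobservable Hamiltonians, Phys. Rev. A **93**, 042114 (2016).

[5] A. Fring and T. Frith, Solvable two dimensional time-dependent non-Hermitian quantum systems with infinite dimensional Hilbert space in the broken PT-regime, arXiv:1801.05828.

[6] A. Fring and R. Tenney, Infinite series of time-dependent Dyson maps, arXiv:2108.06793.

[7] A. Fring and R. Tenney, Spectrally equivalent time-dependent double wells and unstable anharmonic oscillators, arXiv:2004.05612.

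[8] A. Fring and M. Reboiro, Bounded Dyson maps and cavity-driven transitions in a time-dependent non-Hermitian spin-boson model, arXiv:2605.20019.

[9] D.-J. Zhang, Q.-H. Wang and J. Gong, Time-dependent PT-symmetric quantum mechanics in generic non-Hermitian systems, arXiv:1906.03431.

[10] A. Mostafazadeh, Time-dependent pseudo-Hermitian Hamiltonians and a hidden geometric aspect of quantum mechanics, arXiv:2004.05254.

[11] C.-Y. Ju, A. Miranowicz, F. Minganti, C.-T. Chan, G.-Y. Chen and F. Nori, Flattening the curve with Einstein's quantum elevator: Hermitization of non-Hermitian Hamiltonians via a generalized vielbein formalism, arXiv:2107.11910.

[12] G. M. V. S. Aponso, B. P. W. Fernando, K. K. W. A. S. Kumara and R. P. K. De Silva, The quantum adiabatic theorem for non-Hermitian dynamics, arXiv:2607.19737.

[13] A. Fring, T. Taira and R. Tenney, Real energies and Berry phases in all PT-regimes in time-dependent non-Hermitian theories, arXiv:2211.05683.

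[14] R. deLaubenfels, Entire solutions of the abstract Cauchy problem, Semigroup Forum **42**, 83 (1991).

[15] P. Siegl and D. Krejčiřík, On the metric operator for the imaginary cubic oscillator, Phys. Rev. D **86**, 121702 (2012).

[16] F. Hiai and H. Kosaki, *Means of Hilbert Space Operators*, Lecture Notes in Mathematics 1820, Springer (2003).

[17] E. Wienholtz, Halbbeschränkte partielle Differentialoperatoren zweiter Ordnung vom elliptischen Typus, Math. Ann. **135**, 50 (1958).

[18] S. R. Garcia and M. Putinar, Complex symmetric operators and applications II, Trans. Amer. Math. Soc. **359**, 3913 (2007).

[19] T. Kato, *Perturbation Theory for Linear Operators*, Springer (1976).

[20] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser (2006).

[21] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, American Mathematical Society (1969).

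[22] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press (1975).

[23] E. Caliceti, S. Graffi and M. Maioli, Perturbation theory of odd anharmonic oscillators, Commun. Math. Phys. **75**, 51 (1980).
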